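\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,left=3cm,right=3cm,bottom=4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Transversality of the secant varieties of a linear series and of its residual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
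Let $l_1$ be a general complete special linear series on a general curve and let $l_2$ be its residual. We prove that every secant variety of $l_1$ meets every secant variety of $l_2$ in a reduced scheme of the expected dimension, or not at all. For general $l_1$, this removes the hypothesis $f=1$ from an emptiness theorem of Ungureanu and gives the optimal numerical bound. If the Brill--Noether number vanishes, the result holds for every $l_1$. We deduce that the classical count of divisors common to $l_1$ and $l_2$ is enumerative, and we determine when it is zero.
\end{abstract}

\section{Introduction}

Many enumerative questions about a projective curve ask for divisors in special position with respect to a linear series. Intersection theory on a symmetric product answers them with a number. That number counts divisors only if the cycles involved meet transversally, and a zero does not by itself show that there is nothing to count. The difficulty is greatest when two series depend on each other, since one of them cannot be moved while the other stays fixed. The subject of this paper is the basic example of such a dependence, a linear series and its residual.

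\bigskip

We first fix the terminology. Let $C$ be a smooth complex projective curve of genus $g\geq2$ and let $C_e$ be its $e$-th symmetric product. A linear series $l=g^r_d$ on $C$ has \emph{secant varieties}
\[ V_e^{e-f}(l)=\{D\in C_e\mid \dim(l-D)\geq r-e+f\}, \]
with $\exp\dim V_e^{e-f}(l)=e-f(r+1-e+f)$. Among them is the \emph{incidence variety}
\[ \Gamma_e(l)=\{D\in C_e\mid\dim(l-D)\geq0\}, \]
which has dimension $\min(e,r)$ for $e\leq d$.

Much is known about a single series on a general curve. Farkas \cite{Fa1,Fa2} proved that the variety of pairs $(l,D)$ with $D\in V_e^{e-f}(l)$ has the expected dimension if it is non-empty. Cela and Lian \cite{CL} recently determined when the corresponding secant maps exist.

Intersections for two series were studied by Ungureanu \cite{Un}. Let $l_1=g^{r_1}_{d_1}$ be a complete series on a general curve, let $l_2=K_C-l_1=g^{r_2}_{d_2}$ with $r_1,r_2\geq 0$, and put
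\[ \rho=\rho(g,r_1,d_1)=g-(r_1+1)(r_2+1)\geq0. \]
Theorem 1.2 of \cite{Un} states that $\Gamma_e(l_1)\cap V_e^{e-f}(l_2)$ is empty provided that $f=1$ and
\begin{equation}\label{eq:un}
\dim\Gamma_e(l_1)+\exp\dim V_e^{e-f}(l_2)\leq e-\rho-1.
\end{equation}
Theorem 1.1 of the same paper shows that $\Gamma_e(l_1)\cap\Gamma_e(l_2)$ is empty for $e=r_1+r_2$, $r_2=1$ and $\rho=0$. In that case the expected dimension is zero and the virtual count vanishes.

\bigskip

Our main result treats all values of $f$, allows any secant variety of $l_1$ in place of the incidence variety, and also describes the non-empty intersections.

\begin{thm}\label{thm:main}
Let $C$ be a general curve of genus $g$ and $l_1$ a general complete $g^{r_1}_{d_1}$ on $C$, with residual $l_2$ as above. If $\rho=0$, the series $l_1$ may be arbitrary. Let $e\geq1$ and $0\leq f_1,f_2\leq e$, and assume that $k_i:=r_i+1-e+f_i\geq1$ for $i=1,2$. Then the scheme
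\[ V_e^{e-f_1}(l_1)\cap V_e^{e-f_2}(l_2) \]
is either empty or reduced of pure dimension $e-f_1k_1-f_2k_2$. It is smooth at each point $D$ with $\dim(l_i-D)=k_i-1$ for $i=1,2$.
\end{thm}

\begin{cor}\label{cor:empty}
Let $C$, $l_1$, $l_2$ be as in Theorem \ref{thm:main} and let $0\leq f<e\leq\min(d_1,d_2)$. If
\begin{equation}\label{eq:new}
\dim\Gamma_e(l_1)+\exp\dim V_e^{e-f}(l_2)\leq e-1,
\end{equation}
then $\Gamma_e(l_1)\cap V_e^{e-f}(l_2)$ is empty.
\end{cor}

For $\rho=0$ this is exactly Ungureanu's theorem with the hypothesis $f=1$ deleted. For $\rho>0$ and general $l_1$, the term $\rho$ disappears from \eqref{eq:un} as well. When $e\geq r_1$, condition \eqref{eq:new} reads $f(r_2+1-e+f)>r_1$, whereas Farkas's theorem for a general $l_2$ gives emptiness only if $f(r_2+1-e+f)>e$.

Transversality also settles the enumerative question for residual series.

\begin{cor}\label{cor:count}
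Let $C$, $l_1$, $l_2$ be as in Theorem \ref{thm:main} and suppose that $e=r_1+r_2$ satisfies $1\leq e\leq\min(d_1,d_2)$. Then $\Gamma_e(l_1)\cap\Gamma_e(l_2)$ consists of finitely many reduced points. Their number is the coefficient of $t_1^{r_2}t_2^{r_1}$ in
\begin{equation}\label{eq:count}
(1+t_1)^{-r_2-1}(1+t_2)^{-r_1-1}(1+t_1+t_2)^g.
\end{equation}
This number is zero if and only if $\rho=0$ and $\min(r_1,r_2)=1$.
\end{cor}

So, up to exchanging the two series, the zero counts found in \cite{Un} are the only ones for residual series. Taking $f=r_1$ and $e=r_1+r_2$ also shows that there is no $f\geq1$ for which $e-1$ can be replaced by $e$ in \eqref{eq:new}.

One would like to know that \eqref{eq:un} implies emptiness for every $f$ and \emph{every} $l_1$. We prove this for $\rho=0$. For $\rho>0$ we do not treat special members of $W^{r_1}_{d_1}(C)$, and for them the case of arbitrary $f$ remains open. Thus for $\rho>0$ our result and that of \cite{Un} are complementary. Our proofs do not use the theorems of \cite{Un}.

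\bigskip

Rather than degenerating to flag curves as in \cite{Fa1,Un}, we use a smooth curve of bidegree $(r_1+2,r_2+2)$ on $\p^1\times\p^1$. There $l_1$ and $l_2$ are multiples of the two rulings, and a common divisor lies on a grid of lines. The intersection on this curve often has excess dimension. We show, however, that the \emph{universal} intersection over the moduli space is transversal along it.

Several ingredients are borrowed. Testing Brill--Noether statements on multiples of a pencil is an old device (see for instance \cite{Ba}). The obstruction we use is a variant of the map $\mu_1$ of Arbarello and Cornalba \cite{AC}. The comparison of valuations of a tensor across a node comes from Eisenbud and Harris \cite{EH1}; see also \cite{Pf}.

Section \ref{sec:prelim} collects preliminaries. In Section \ref{sec:inf} we reduce Theorem \ref{thm:main} to the existence of one unobstructed pair $(C,l_1)$. Such pairs are constructed for $\rho=0$ in Section \ref{sec:quadric} and for $\rho>0$ in Section \ref{sec:degen}. The results above are deduced in Section \ref{sec:proofs}.

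\section{Preliminaries on secant varieties and Petri maps}\label{sec:prelim}

We write line bundles additively. A \emph{pair of type} $(r_1,r_2,\rho)$ is a smooth curve $C$ of genus $g=\rho+(r_1+1)(r_2+1)$ with a line bundle $L_1$ such that, for $L_2=K_C-L_1$, the spaces $H_i=H^0(C,L_i)$ have dimension $r_i+1$. We put $l_i=|L_i|$. As a scheme, $V_e^{e-f}(l_i)$ is the locus where the evaluation map $H_i\to H^0(L_i|_D)$, viewed as a map of bundles on $C_e$, has rank at most $e-f$.

Let $\W$ be the moduli stack of pairs of a given type. If the Petri map $H_1\otimes H_2\to H^0(K_C)$ is injective, then $\W$ is smooth over $\mathcal M_g$ at $(C,L_1)$. Exactly one component of $\W$ dominates $\mathcal M_g$. For $\rho>0$ this holds because $W^{r_1}_{d_1}(C)$ is irreducible for general $C$ \cite{FL,Gi}, and for $\rho=0$ it is the transitivity of monodromy proved in \cite{EH2}. A \emph{general pair} is a general point of this component. If $\rho=0$, the component is generically finite over $\mathcal M_g$, so a property of the general pair holds for all $L_1$ on a general curve.

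\bigskip

For a line bundle $A$ on $C$ put
\[ \T(A)=H^0(A)\otimes H^0(K_C-A), \]
and let $\mu$ denote multiplication. For any divisor $E$ we regard $\T(A+E)$ as a subspace of $\Rat(A)\otimes_\C\Rat(K_C-A)$, where $\Rat$ stands for rational sections. For $p\in C$ we can then form
\[ \T_p(A)=\sum_{n\in\mathbb Z}\T(A+np). \]
We need the following case of Pflueger's coupled Petri theorem \cite[\S1.2]{Pf}.

\begin{thm}\label{thm:pointed}
If $(C,p)$ is a general pointed curve, then $\mu\colon\T_p(A)\to H^0(K_C)$ is injective for every line bundle $A$.
\end{thm}

A local coordinate $\zeta$ at $p$ and a local trivialisation of $A$ give an expansion $T=\sum c_{ij}\,\zeta^i\otimes\zeta^jd\zeta$ of any tensor. We set
\[ \ord_pT=\min\{i+j\mid c_{ij}\neq0\}. \]
Suppose that $T=\sum c'_{ab}\,x_a\otimes y_b$, where the $x_a$ have distinct orders at $p$ and so do the $y_b$. Comparing leading monomials shows that $\ord_pT$ is the least value of $\ord_p(x_ay_b)$ with $c'_{ab}\neq0$. In particular, the order is unchanged if one factor is multiplied by a Laurent series and the other by its inverse.

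\begin{lem}\label{lem:order}
Let $U\subset H^0(C\setminus p,A)$ and $U'\subset H^0(C\setminus p,K_C-A)$ be finite-dimensional, and let $T\in U\otimes U'$ satisfy $\ord_pT\geq-1$. Then $T$ is a sum of tensors $x\otimes y$ with $x\in U$, $y\in U'$ and $xy$ holomorphic. In particular $T\in\T_p(A)$.
\end{lem}

\begin{proof}
Expand $T$ in bases with distinct orders at $p$. Each product $x_ay_b$ that occurs is regular away from $p$ and has at most a simple pole at $p$. By the residue theorem it is holomorphic.
\end{proof}

\section{Infinitesimal study of the intersection}\label{sec:inf}

Call a tensor $F=\sum x_a\otimes y_a\in\Rat(L_1)\otimes\Rat(L_2)$ \emph{null} if
\begin{equation}\label{eq:null}
\sum x_ay_a=0\quad\text{and}\quad\sum y_a\,dx_a=0,
\end{equation}
where $dx_a$ is computed in a rational trivialisation of $L_1$. This says that $F$ vanishes to order two along the diagonal of $C\times C$. The notion is therefore independent of the trivialisation and symmetric in $L_1$ and $L_2$.

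\begin{defn}
A pair $(C,L_1)$ is \emph{unobstructed} if its Petri map is injective and the following holds. For each effective divisor $D$ with $H^0(L_1-D)\neq0$ and $H^0(L_2-D)\neq0$, the only null tensor in
\[ \T(L_1-D)+\T(L_1)+\T(L_1+D) \]
is zero.
\end{defn}

\begin{prop}\label{prop:reduction}
If there is an unobstructed pair of type $(r_1,r_2,\rho)$, then the conclusions of Theorem \ref{thm:main} hold for the general pair of this type.
\end{prop}

\begin{proof}
Let $(C,L_1)$ be unobstructed. Take a smooth irreducible chart $\mathcal U$ of $\W$ around it, with its universal curve and line bundle. It dominates the main component of $\W$. Fix $e\geq 1$ and $1\leq k_i\leq r_i+1$, and let $\mathcal P\to\mathcal U$ be the smooth proper family with fibres
\[ C_e\times G(k_1,H_1)\times G(k_2,H_2). \]
Evaluation of subspaces $S_i\subset H_i$ on $D$ defines a section $s$ of a bundle of rank $e(k_1+k_2)$ on $\mathcal P$. We claim that $s$ is transversal to the zero section at every zero $(D,S_1,S_2)$ lying over $(C,L_1)$.

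Choose bases $\sigma_i$ of $S_1$ and $\tau_j$ of $S_2$. A covector annihilating the image of $ds$ consists of functionals $c_i$ on $H^0(L_1|_D)$ and $c'_j$ on $H^0(L_2|_D)$. Moving $S_1$ and $S_2$ shows that $c_i$ vanishes on $H_1$ and $c_j'$ vanishes on $H_2$. By Serre duality there are $\eta_i\in H^0(L_2+D)$ and $y_j\in H^0(L_1+D)$ such that
\[ c_i=\sum_{p\in D}\res_p(\eta_i\,\cdot\,),\qquad c_j'=\sum_{p\in D}\res_p(y_j\,\cdot\,), \]
the sums running over the support of $D$.

Next we move the pair. Choose $q\notin D$, and fix a coordinate $\zeta$ and a trivialisation of $L_1$ near $q$. Let $\delta=\phi\,\frac{d}{d\zeta}+\psi$, with $\phi,\psi$ Laurent polynomials in $\zeta$. Regluing a small disc around $q$ by $1+\varepsilon\delta$ gives a first-order deformation of $(C,L_1)$ that is trivial near $D$. The bundle $L_2$ is reglued by $1-\varepsilon\delta^*$, where $\delta^*$ is the adjoint of $\delta$ for the residue pairing at $q$. Put
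\[ \langle x\otimes y,\delta\rangle=\res_q(y\,\delta x). \]
If $\langle\T(L_1),\delta\rangle=0$, then all sections of $L_1$ and $L_2$ extend, and we obtain a tangent vector to $\W$. The extensions $\sigma_i+\varepsilon\dot\sigma_i$ and $\tau_j+\varepsilon\dot\tau_j$ are given by sections $\dot\sigma_i,\dot\tau_j$ on $C\setminus q$ such that $\dot\sigma_i+\delta\sigma_i$ and $\dot\tau_j-\delta^*\tau_j$ are regular at $q$. The residue theorem yields
\[ 0=\sum_ic_i(\dot\sigma_i)+\sum_jc_j'(\dot\tau_j)=\Bigl\langle\sum_i\sigma_i\otimes\eta_i-\sum_jy_j\otimes\tau_j,\ \delta\Bigr\rangle. \]
This holds for every $\delta$ annihilating the finite-dimensional space $\T(L_1)$. Hence there is $T_0\in\T(L_1)$ such that
\[ F=\sum_i\sigma_i\otimes\eta_i+T_0-\sum_jy_j\otimes\tau_j \]
pairs to zero with all $\delta$. As $\phi$ and $\psi$ are arbitrary, $F$ is null, and so $F=0$. Reducing the first factor modulo $H_1$ gives $y_j\in H_1$ for all $j$, because the $\tau_j$ are independent. Likewise $\eta_i\in H_2$ for all $i$. The covector is therefore zero, which proves the claim.

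By properness, the zero scheme of $s$ is smooth of codimension $e(k_1+k_2)$ over a neighbourhood of $(C,L_1)$. By generic smoothness, its fibre over a general pair is empty or smooth of dimension
\[ e+\sum_i k_i(r_i+1-k_i)-e(k_1+k_2)=e-f_1k_1-f_2k_2. \]
Only finitely many triples $(e,k_1,k_2)$ are relevant, so we may assume this for all of them.

Over the open set where $h^0(L_i-D)=k_i$ for both $i$, this fibre is isomorphic to $V_e^{e-f_1}(l_1)\cap V_e^{e-f_2}(l_2)$. The rest of the intersection has smaller dimension, by the same formula with larger $k_i$ and $f_i$. So the intersection of the two degeneracy loci has the expected codimension. It is thus Cohen--Macaulay and generically smooth, hence reduced.
\end{proof}

\section{Intersections for curves on a quadric}\label{sec:quadric}

Let $S=\p^1\times\p^1$ with projections $u$ and $v$. Sections of $\oo(a,b)$ are forms of degree $a$ in $u$ and $b$ in $v$. Fibres of $u$ are called \emph{vertical} lines and fibres of $v$ \emph{horizontal} lines.

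A smooth curve $Z\in|\oo(r_1+2,r_2+2)|$ has genus $(r_1+1)(r_2+1)$ and canonical bundle $\oo_Z(r_1,r_2)$. Put
\[ L_1=\oo_Z(r_1,0),\qquad L_2=\oo_Z(0,r_2). \]
For $n\leq r_2+1$ we have $H^0(\oo(-2,n-r_2-2))=H^1(\oo(-2,n-r_2-2))=0$, so
\begin{equation}\label{eq:restr}
H^0(S,\oo(r_1,n))\xrightarrow{\ \sim\ }H^0(Z,\oo_Z(r_1,n))\qquad(n\leq r_2+1).
\end{equation}
The same holds with the two factors exchanged. Thus $H_1$ consists of the forms of degree $r_1$ in $u$, and $H_2$ of the forms of degree $r_2$ in $v$. The pair $(Z,L_1)$ has type $(r_1,r_2,0)$ and its Petri map is bijective.

Fix a point $z\in S$ and let $P$ be the linear system of curves of bidegree $(r_1+2,r_2+2)$ through $z$. On a general $Z\in P$ both projections are simply ramified, and neither is ramified at $z$.

\subsection{Divisors lying on a grid}

Call a finite subscheme $B\subset S$ \emph{admissible} if it is contained in the zero scheme of a form $\beta(v)$ of degree at most $r_2$ and, away from $z$, in that of a form $\alpha(u)$ of degree at most $r_1$. We always take $\beta$ of least degree, and we put
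\[ \varphi(B)=\deg B-\deg\beta. \]

\begin{lem}\label{lem:graph}
On a general $Z\in P$, every admissible divisor satisfies $\varphi(B)\leq r_1$. Those with a given value of $\varphi$ form a family of dimension at most $r_1-\varphi$.
\end{lem}

\begin{proof}
Attach a bipartite graph to $B$. Its edges are the points of $\operatorname{supp}B\cup\{z\}$, and its vertices are the vertical and horizontal lines through these points. Call an edge $p\neq z$ \emph{tangent} if $B$ contains the length two subscheme at $p$ of one of the two lines through $p$.

Let $\Theta$ be the union of the edges, each tangent edge being doubled along its line. Then $\Theta$ lies in the intersection of at most $r_1+1$ vertical and at most $r_2+1$ horizontal lines, counted with multiplicity. It therefore imposes independent conditions on $\oo(r_1+2,r_2+2)$.

Consider a connected component of the graph with $a$ vertices and $b$ edges, $c$ of which are tangent. For a fixed combinatorial type, the corresponding part of $\Theta$ is determined by the positions of the $a$ lines. If $z$ is not among its edges, it depends on $a$ parameters and imposes $b+c$ conditions on $P$. Otherwise these numbers are $a-2$ and $b+c-1$. On a general $Z$ it thus moves in dimension at most $a-b-c$, respectively $a-b-c-1$. Since $a-b\leq1$, only four kinds of component occur:
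\begin{itemize}
\item[(i)] a tree containing neither $z$ nor a tangent edge;
\item[(ii)] a tree with one tangent edge, not containing $z$;
\item[(iii)] a tree containing $z$ and no tangent edge;
\item[(iv)] a graph with one cycle, containing neither $z$ nor a tangent edge.
\end{itemize}
Components of kind (i) move in dimension at most one, and the others are rigid. The degree of $B$ is bounded, so its support determines it up to finitely many choices. Hence divisors with $n$ components of kind (i) form a family of dimension at most $n$. It remains to show that $\varphi(B)\leq r_1-n$.

Choose a root in each tree: any vertical line in case (i), the line of tangency in case (ii), and the vertical line through $z$ in case (iii). Orient the edges away from the root. In case (iv) orient the cycle cyclically, and the other edges away from it. Let $\ell(p)$ be the head of the edge $p$. The map $\ell$ is injective and misses the roots.

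We claim that the multiplicity of $p$ in $B$ is at most that of $\ell(p)$ in $\alpha\beta$. If $Z$ is transversal to $\ell(p)$ at $p$, this follows from admissibility; note that $\ell(z)$ is horizontal. If $Z$ is tangent to $\ell(p)$ at $p$, then $p\neq z$. Moreover $p$ has multiplicity one in $B$, since otherwise $\ell(p)$ would be the root of a tree of kind (ii). The claim holds in this case too.

The $n$ roots of kind (i) occur in $\alpha$. Summing over $p$ therefore gives $\deg B\leq\deg\alpha+\deg\beta-n$, as required.
\end{proof}

\begin{lem}\label{lem:vanish}
On a general $Z\in P$ we have $H^0(Z,\oo_Z(r_1,-2)(B))=0$ for every admissible divisor $B$.
\end{lem}

\begin{proof}
First fix an admissible subscheme $B\subset S$ with $\varphi=\varphi(B)\leq r_1$. As $B$ lies in $\{\beta=0\}$, the map $u_*\oo(0,r_2+2)\to u_*\oo_B$ is surjective, and $R^1u_*\mathcal I_B(0,r_2+2)=0$. Write
\[ u_*\mathcal I_B(0,r_2+2)=\bigoplus_i\oo_{\p^1}(-m_i),\qquad m_i\geq0. \]
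The map $H^0(\oo(0,r_2+2))\to H^0(\oo_B)$ has rank $\deg\beta$. Hence
\[ \varphi=h^1(\mathcal I_B(0,r_2+2))=\sum_{m_i\geq2}(m_i-1). \]
A form $\Phi\in H^0(\mathcal I_B(r_1+2,r_2+2))$ corresponds to a tuple $(\psi_i)$ of forms in $u$ of degrees $r_1+2-m_i$.

Suppose that $Z=\{\Phi=0\}$ is smooth, and consider the sequence
\[ 0\to\oo(-r_1-2,0)\xrightarrow{\ \Phi\ }\mathcal I_B(0,r_2+2)\to\oo_Z(0,r_2+2)(-B)\to0. \]
By Serre duality on $Z$, the space $H^0(\oo_Z(r_1,-2)(B))$ is dual to the cokernel of the map induced by $\Phi$ on $H^1$. By Serre duality on $\p^1$, it is thus the kernel of
\begin{equation}\label{eq:sylv}
\bigoplus_{m_i\geq2}H^0(\oo_{\p^1}(m_i-2))\to H^0(\oo_{\p^1}(r_1)),\qquad(q_i)\mapsto\sum q_i\psi_i.
\end{equation}

The forms $\Phi$ for which \eqref{eq:sylv} is not injective form a closed cone, which is empty if $\varphi=0$. Otherwise, number the indices with $m_i\geq2$ as $1,2,\dots$ and put $n_i=\sum_{j<i}(m_j-1)$. In an affine coordinate $u$, consider the tuples with $\psi_i=u^{n_i}\psi$ and $\deg\psi\leq r_1+1-\varphi$, the remaining entries being zero. They form a linear space of dimension $r_1+2-\varphi$, and \eqref{eq:sylv} is injective whenever $\psi\neq0$. So the cone has codimension at least $r_1+2-\varphi$. Among the forms that also vanish at $z$, it has codimension at least $r_1+1-\varphi$.

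Now suppose that the lemma fails. Then there is an irreducible family of admissible subschemes $B$ with the following properties. The number $\varphi$ and the dimension of $\{Z\in P\mid Z\supset B\}$ are constant, and the pairs $(B,Z)$ violating the lemma dominate $P$. The variety $I$ of all pairs $B\subset Z$ is a projective bundle over this family, so it is irreducible. Lemma \ref{lem:graph} gives $\varphi\leq r_1$ and $\dim I\leq\dim P+r_1-\varphi$. The violating pairs have codimension at least $r_1+1-\varphi$ in $I$, so they cannot dominate $P$. This is a contradiction.
\end{proof}

\subsection{Null tensors}

We take $Z\in P$ general, so that Lemma \ref{lem:vanish} holds both as stated and with $u$ and $v$ exchanged.

\begin{prop}\label{prop:model}
Let $D$ be an effective divisor on $Z\setminus z$ with $H^0(L_1-D)\neq0$ and $H^0(L_2-D)\neq0$. Then every null tensor in
\[ \sum_{a\geq0}\T(L_1-D-az)+\T(L_1)+\sum_{b\geq0}\T(L_1+D+bz) \]
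is zero. In particular $(Z,L_1)$ is unobstructed.
\end{prop}

\begin{proof}
Let $F$ be such a tensor. Take $b$ maximal with $H^0(L_2-D-bz)\neq0$, and put $B=D+bz$. This divisor is admissible; let $\beta$ be its form of least degree. Let $R$ be the ramification divisor of $u|_Z$. Choose affine coordinates $u,v$ whose lines at infinity miss $B$, $R$ and $z$, and use these lines to trivialise the bundles $\oo(m,n)$.

Write
\[ F=\sum_jy_j\otimes\tau_j+\sum_{i=0}^{r_1}u^i\otimes\eta_i. \]
Here $y_j\in H^0(L_1+B_j)$ and $\tau_j\in H^0(L_2-B_j)$ for some divisors $B_j=D+b_jz\leq B$, and $\eta_i\in H^0(Z\setminus z,L_2+D)$. The polynomial $\beta_j(v)$ of least degree vanishing on $B_j$ divides both $\beta$ and $\tau_j$. By \eqref{eq:restr}, $y_j=\chi_j/\beta_j$ for a unique polynomial $\chi_j(u,v)$ of bidegree at most $(r_1,\deg\beta_j)$. After moving an element of $H_1\otimes H_2$ to the second sum, we may assume that $\deg_v\chi_j<\deg\beta_j$.

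The $y_j$ now lie in $M=H^0(\oo_Z(r_1,-1)(B))$. We regard the elements of $M$ as rational functions $\chi/\beta$ on $S$. For $y\in M$ put
\[ \lambda(y)=\lim_{v\to\infty}vy\in\C[u]. \]
The kernel of $\lambda$ is $H^0(\oo_Z(r_1,-2)(B))$, so $\lambda$ is injective by Lemma \ref{lem:vanish}.

Set $G=\beta\sum_j\tau_j\,\partial_vy_j$. Since $\beta_j^2$ divides $\beta\tau_j$, this is a polynomial, and its bidegree is at most $(r_1,2r_2)$. The second equation in \eqref{eq:null}, multiplied by $\beta$, reads
\[ G\,dv=-\Bigl(\beta\sum_j\tau_j\,\partial_uy_j+\sum_iiu^{i-1}\beta\eta_i\Bigr)du\qquad\text{on }Z. \]
The expression in brackets is regular along $R$, because $\beta$ vanishes on $D$ and $z\notin R$. At a point of $R$ we have $du=0$ and $dv\neq0$. Hence $G$ vanishes on the reduced scheme $R$.

On the other hand, $R$ is the complete intersection of the two partial derivatives of the equation of $Z$ with respect to the homogeneous coordinates of the second factor. These have bidegree $(r_1+2,r_2+1)$, so we have the Koszul resolution
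\[ 0\to\oo(-r_1-4,-2)\to\oo(-2,r_2-1)^{\oplus2}\to\mathcal I_R(r_1,2r_2)\to0. \]
The middle term has no sections and the first term has no $H^1$. Therefore $G=0$, that is,
\[ \sum_j\tau_j\,\partial_vy_j=0\qquad\text{on }S. \]

Rewrite $\sum y_j\otimes\tau_j$ as $\sum_m\tilde y_m\otimes v^m$ with $\tilde y_m\in M$. Then $\sum v^m\partial_v\tilde y_m=0$. As $v\to\infty$ we have $\partial_v\tilde y_m=-\lambda(\tilde y_m)v^{-2}+O(v^{-3})$. If $m$ were the largest index with $\tilde y_m\neq0$, the coefficient of $v^{m-2}$ would give $\lambda(\tilde y_m)=0$, which is impossible. So all $\tilde y_m$ vanish, and $F\in H_1\otimes\Rat(L_2)$.

By symmetry $F\in\Rat(L_1)\otimes H_2$. Thus $F\in H_1\otimes H_2$, and $F=0$ because the Petri map is injective. For the last assertion, write an arbitrary effective divisor as $D+mz$ with $z\notin D$.
\end{proof}

\section{Degeneration to a curve with two components}\label{sec:degen}

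In this section $\rho>0$. Let $(Y,y)$ be a general pointed curve of genus $\rho$, and let $N$ be a general line bundle of degree $\rho$ on $Y$.

\begin{lem}\label{lem:tail}
For every divisor $E$ on $Y$, the sum of the multiplication maps
\[ \T_y(N-E)\oplus\T_y(N)\oplus\T_y(N+E)\to H^0(K_Y) \]
is injective.
\end{lem}

\begin{proof}
Since $N$ is general, $\T_y(N)=0$. Identify $J=\pic(Y)/\mathbb Zy$ with $\pic^0(Y)$. Partition $J$ into finitely many smooth locally closed strata on which all the functions $A\mapsto h^0(A+ny)$ are constant. Sections extend along a stratum, so its tangent space at $A$ is annihilated by $\mu(\T_y(A))$.

By generic smoothness, $2N$ is a regular value of the addition map on each product of two strata. Since $(N-E)+(N+E)=2N$, the tangent spaces to the strata through $N-E$ and $N+E$ span $H^1(\oo_Y)$. Hence
\[ \mu(\T_y(N-E))\cap\mu(\T_y(N+E))=0, \]
and Theorem \ref{thm:pointed} finishes the proof.
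\end{proof}

Let $Z\in P$ be any smooth curve, and glue $z\in Z$ to $y\in Y$ to form a nodal curve $X_0$. Let $\mathscr L_0$ be the line bundle on $X_0$ restricting to $L_1$ and $N$. Since $h^0(N-y)=h^1(N-y)=0$, restriction to $Z$ gives
\begin{equation}\label{eq:central}
H^0(\mathscr L_0)\cong H_1,\qquad H^0(\omega_{X_0}-\mathscr L_0)\cong H_2\subset H^0(L_2+z).
\end{equation}
In particular the Petri map of $\mathscr L_0$ is injective.

Choose a smoothing $\mathscr X\to\operatorname{Spec}\C[[t]]$ of $X_0$. On the smooth deformation space of $\mathscr L_0$, the extension of all its sections is expressed by $(r_1+1)(r_2+1)$ equations. Their differentials along $H^1(\oo_{X_0})$ are independent, by the injectivity of the Petri map. So $\mathscr L_0$ extends to a line bundle $\mathscr L$ such that all the sections in \eqref{eq:central} extend to $\mathscr L$ and $\mathscr L'=\omega_{\mathscr X}-\mathscr L$. The geometric generic fibre is a pair of type $(r_1,r_2,\rho)$ with injective Petri map.

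\begin{prop}\label{prop:glue}
If $Z\in P$ is general, the geometric generic fibre of $(\mathscr X,\mathscr L)$ is unobstructed.
\end{prop}

\begin{proof}
Suppose that $D$ and a null tensor $F\neq0$ violate the definition. After a finite base change, $F$ and all points of $D$ are defined over $\mathbb K=\C((t))$. The completed local ring of $\mathscr X$ at the node is then
\[ \widehat\oo=\C[[t,\xi,\xi']]/(\xi\xi'-t^m), \]
where $\xi$ is a coordinate on $Z$ and $\xi'$ a coordinate on $Y$. Let $D_Z$ and $D_Y$ be the parts of the limit of $D$ lying on $Z\setminus z$ and $Y\setminus y$. For $j=-1,0,1$, consider the following spaces of sections on the generic fibre:
\[ U_j=H^0(\mathscr L+jD),\qquad U_j'=H^0(\mathscr L'-jD). \]

\emph{Valuations.} Let $\nu$ be the valuation of $\mathbb K$. For $X=Z$ or $Y$, let $\nu_X$ be the order of vanishing along $X$. A finite-dimensional $\mathbb K$-space of rational sections has a basis of elements with $\nu_X=0$ whose restrictions to $X$ are linearly independent over $\C$. This basis can be adapted to any given flag. We extend $\nu_X$ to tensors by taking the least valuation of the coefficients in such bases. A tensor with $\nu_X\geq0$ can be restricted to $X$, and the restriction is non-zero exactly when $\nu_X=0$.

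Scale $F$ so that $\nu_Z(F)=0$. Expanding it in bases adapted to the flags $U_{-1}\subset U_0\subset U_1$ and $U_1'\subset U_0'\subset U'_{-1}$, we obtain
\[ F=T_{-1}+T_0+T_1,\qquad T_j\in U_j\otimes U_j',\qquad\nu_Z(T_j)\geq0. \]

\emph{Expansion at the node.} Let $h$ be the product of the functions $\xi-\xi(p)$ over the points $p$ of $D$ that specialise to the node, counted with multiplicity. Trivialise $\mathscr L$ over $\widehat\oo$. Multiplying the first factor of $T_j$ by $h^j$ and the second by $h^{-j}$ puts both in $\widehat\oo[1/t]$. This changes neither the valuations of $T_j$ nor the orders of its restrictions at $z$ and $y$. We get an expansion
\[ \sum_{a,b\in\mathbb Z}c^{(j)}_{ab}\ \xi^a\otimes\xi^b\,\frac{d\xi}{\xi},\qquad c^{(j)}_{ab}\in\mathbb K. \]
Since $\xi=t^m/\xi'$, it follows that
\begin{equation}\label{eq:val}
\nu_Z(T_j)=\min_{a,b}\nu(c^{(j)}_{ab}),\qquad\nu_Y(T_j)=\min_{a,b}\bigl(\nu(c^{(j)}_{ab})+m(a+b)\bigr).
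\end{equation}

\emph{Restriction to $Y$.} We claim that $n:=\min_j\nu_Y(T_j)$ is non-negative. Suppose that $n<0$, and let $\widetilde T_j$ be the restriction of $t^{-n}T_j$ to $Y$. These three tensors are not all zero, and $\sum_j\mu(\widetilde T_j)=0$ because $\mu(F)=0$.

A term of the expansion contributing to $\widetilde T_j$ satisfies $\nu(c^{(j)}_{ab})+m(a+b)=n<0$. As $\nu(c^{(j)}_{ab})\geq0$, this forces $a+b\leq-1$. Its order at $y$ is therefore $-a-b-1\geq0$. By Lemma \ref{lem:order} we have $\widetilde T_j\in\T_y(N+jD_Y)$. This contradicts Lemma \ref{lem:tail} and proves the claim.

\emph{Restriction to $Z$.} By the claim and \eqref{eq:val}, every term with $\nu(c^{(j)}_{ab})=0$ has $a+b\geq0$. So the restriction $\overline T_j$ of $T_j$ to $Z$ satisfies $\ord_z\overline T_j\geq-1$.

By \eqref{eq:central}, $U_0$ and $U_0'$ restrict to $H_1$ and $H_2$. Hence $U_{-1}$ and $U_1'$ restrict to non-zero subspaces of $H^0(L_1-D_Z)$ and $H^0(L_2-D_Z)$. The spaces $U_1$ and $U'_{-1}$ restrict into $H^0(Z\setminus z,L_1+D_Z)$ and $H^0(Z\setminus z,L_2+D_Z)$. Lemma \ref{lem:order} now gives
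\[ \overline T_{-1}\in\sum_{a\geq0}\T(L_1-D_Z-az),\qquad\overline T_0\in\T(L_1),\qquad\overline T_1\in\sum_{b\geq0}\T(L_1+D_Z+bz). \]
Their sum is the restriction of $F$, which is null and non-zero. This contradicts Proposition \ref{prop:model}.
\end{proof}

\section{Intersections of incidence and secant varieties}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:reduction} we need one unobstructed pair of each type. For $\rho=0$ it is given by Proposition \ref{prop:model}. For $\rho>0$, Proposition \ref{prop:glue} gives one over the algebraic closure of $\C((t))$, and this field is abstractly isomorphic to $\C$. The statement about arbitrary $l_1$ when $\rho=0$ follows from the irreducibility recalled in Section \ref{sec:prelim}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:empty}]
Inequality \eqref{eq:new} forces $r_2+1-e+f\geq1$. Apply Theorem \ref{thm:main} with $f_2=f$ and $f_1=\max(0,e-r_1)$. Then $V_e^{e-f_1}(l_1)=\Gamma_e(l_1)$ and $f_1k_1=e-\dim\Gamma_e(l_1)$. So $e-f_1k_1-f_2k_2$ is negative and the intersection is empty.
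\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Theorem \ref{thm:main} with $k_1=k_2=1$ shows that the intersection is finite and reduced. Its cardinality is therefore the product of the classes of the two incidence varieties. By \cite[Chapter VIII, \S3]{ACGH}, this product is the stated coefficient of \eqref{eq:count}. To decide when it vanishes, we may assume that $r_1\geq r_2$.

If $r_2=0$, then $\Gamma_e(l_1)=C_e$, and $\Gamma_e(l_2)$ is non-empty because $e\leq d_2$.

If $r_2=1$, then $g=\rho+2r_1+2$, $d_1=\rho+3r_1$ and $d_2=\rho+r_1+2$. The count is given by Severi's formula (see \cite[\S4]{Un}), which here becomes
\[ (d_1-r_1)\binom{d_2-1}{r_1}-g\binom{d_2-2}{r_1-1}=\frac{\rho(\rho+2r_1+1)}{r_1}\binom{d_2-2}{r_1-1}. \]
This vanishes exactly when $\rho=0$.

Let $r_2\geq2$. Take $\alpha=\prod_{i=1}^{r_1}(u-u_i)$ and $\beta=\prod_{j=1}^{r_2}(v-v_j)$ with simple roots. Let $Z$ be the curve $\alpha\Phi_1+\beta\Phi_2=0$, where $\Phi_1$ and $\Phi_2$ are general of bidegrees $(2,r_2+2)$ and $(r_1+2,2)$. It is smooth and passes through all the points $p_{ij}=(u_i,v_j)$. Its slopes $s_{ij}=dv/du$ at these points are finite and non-zero, and $s_{11}s_{22}\neq s_{12}s_{21}$. The divisor
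\[ D=p_{11}+p_{12}+p_{21}+p_{22}+\sum_{i\geq3}p_{i1}+\sum_{j\geq3}p_{1j} \]
has degree $e$ and belongs to $\Gamma_e(l_1)\cap\Gamma_e(l_2)$. A first-order deformation of $D$ inside this intersection moves the roots of $\alpha$ and $\beta$, subject to $\dot v_j=s_{ij}\dot u_i$ for all $p_{ij}\in D$. The first four points force $\dot u_1=\dot u_2=\dot v_1=\dot v_2=0$, and then the remaining roots are fixed too. So $D$ is an isolated point of the intersection.

In any family of pairs, each component of the relative intersection has codimension at most $e$ in the relative symmetric product. An isolated point of a fibre therefore deforms to the nearby fibres. For $\rho=0$ this shows that the intersection is non-empty for the general pair.

For $\rho>0$, choose $z\in Z\setminus D$ and use the smoothing constructed before Proposition \ref{prop:glue}. By \eqref{eq:central}, the same dimension count on the smooth locus of $\mathscr X$ deforms $D$ to an isolated point of the intersection on the geometric generic fibre. That fibre has injective Petri map, so it lies on the main component of $\W$. We conclude as in the case $\rho=0$.
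\end{proof}

\begin{rem}
For $\rho>0$ the generality of $l_1$ is used in an essential way. It lets us specialise $(C,l_1)$ to the pair of Section \ref{sec:degen}, with $N$ general. A family of exceptional series that has positive codimension in $\W$ and dominates $\mathcal M_g$ need not have such a limit. Excluding these families is what remains to be done in order to prove that \eqref{eq:un} implies emptiness for all $f$ and all $l_1$.
\end{rem}

\end{document}
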